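# Weak Crossed Biproducts without Weak Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak bialgebra $D$ with a weak projection onto a weak Hopf algebra $B$ is known to be a weak crossed biproduct. We obtain this conclusion, in any braided category with split idempotents, from a weaker condition. For finite-dimensional weak Hopf algebras over an algebraically closed field the condition is also necessary. It holds automatically if $B$ contains the coradical of $D$, and for every $B$ if $D$ is a finite-dimensional weak Hopf algebra that is free over its base. We show that freeness cannot be omitted, but that every finite-dimensional inclusion becomes a weak crossed biproduct after tensoring with a matrix algebra.

## Introduction

Radford [19] proved that a bialgebra with a projection onto a Hopf subalgebra is a biproduct. Schauenburg [20] found a decomposition when the projection is only a right linear coalgebra morphism, that is, a *weak projection*. Ardizzoni, Menini and Ştefan [2] treated the braided case, using the cross product bialgebras of Bespalov and Drabant [3]. Fernández Vilaboa, González Rodríguez and Rodríguez Raposo [11] extended this theory to weak bialgebras. Their main result, [11, Theorem 3.9], says that a weak bialgebra $D$ with a weak projection onto a weak Hopf algebra $B$ is a weak crossed biproduct of a quotient coalgebra $D^B$ and the algebra $B$.

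For ordinary Hopf algebras a projection is often unnecessary. A finite-dimensional Hopf algebra $D$ is free over each Hopf subalgebra $B$, by the theorem of Nichols and Zoeller [17]. Schneider [22] showed that $D\cong D^B\otimes B$ as a $B$-module and a $D^B$-comodule; see [15, 23] for coideal subalgebras. The same normal basis property holds in any dimension when $B$ contains the coradical (see [21, 7]).

In the weak setting, cleft extensions have been related to crossed products and to Galois extensions with a normal basis by Alonso Álvarez, Fernández Vilaboa, González Rodríguez and Rodríguez Raposo [1], by Böhm and Brzeziński [4], and by Guccione, Guccione and Valqui [12]. As far as we know, it has not been determined which inclusions of weak Hopf algebras have such a structure. The base algebra can be expected to matter, since Iovanov and Kadison [13] showed that it affects even the Frobenius property.

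This paper removes the weak projection from the theorem of [11]. In Section 1 we replace it by a *regular pair* of retractions, neither of which has to be comultiplicative (Theorem 1.6). In Section 2 we construct such a pair whenever $B$ contains the coradical of $D$ (Theorem 2.2).

The last two sections concern finite-dimensional weak Hopf algebras over an algebraically closed field and contain the main results. In Section 3 we prove that $D$ is a weak crossed biproduct over $B$ if and only if a regular pair exists, and we express this as a numerical criterion (Theorem 3.2). The criterion always holds after tensoring with a large enough matrix algebra (Corollary 3.3). In Section 4 we prove that, if $D$ is free over its base, it is a weak crossed biproduct over *every* weak Hopf subalgebra (Theorem 4.1). For indecomposable $D$ with commutative base the converse holds (Theorem 4.3). In particular, Schneider's theorem does not extend to all weak Hopf algebras: it fails for the Lee–Yang algebra of Böhm and Szlachányi.

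We keep the notation of [11]. Thus $\mathcal C$ is a strict braided monoidal category, with braiding $c$, in which idempotents split. The symbols $\mu,\eta,\delta,\varepsilon,\lambda$ denote product, unit, coproduct, counit and antipode, $\wedge$ is convolution, and $\Pi^L,\Pi^R,\overline\Pi^L$ are the usual idempotents of a weak bialgebra. Throughout, $D$ is a weak bialgebra, $B$ is a weak Hopf algebra and $f:B\to D$ is a morphism of algebras and coalgebras. We regard $D$ as a right $B$-module by $\phi_D=\mu_D\circ(D\otimes f)$, and we put

$$\beta_D=(D\otimes(\varepsilon_D\circ\phi_D))\circ(\delta_D\otimes B)=\phi_D\circ(D\otimes\overline\Pi^L_B).\tag{1}$$

The following standard identities can be found in [11, Sections 2 and 3]:

$$\delta_D\circ\phi_D=(\phi_D\otimes\phi_D)\circ(D\otimes c_{D,B}\otimes B)\circ(\delta_D\otimes\delta_B),\tag{2}$$

$$\Pi^L\circ\overline\Pi^L=\Pi^L,\qquad \overline\Pi^L\circ\lambda=\Pi^R,\qquad \lambda\circ\mu=\mu\circ c\circ(\lambda\otimes\lambda),\qquad id\wedge\Pi^R=id.\tag{3}$$

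A *retraction* will always be a right $B$-linear morphism $g:D\to B$ with $g\circ f=id_B$. It is *counital* if $\varepsilon_B\circ g=\varepsilon_D$. A weak projection is a retraction that is a coalgebra morphism.

## 1. Regular pairs of retractions

We begin by isolating what is needed to decompose $D$. The condition we find is a normalized form of the cleaving morphisms with weak inverse of [1].

**Definition 1.1** ([11, Definition 2.2]). The weak bialgebra $D$ is a *weak crossed biproduct* of a coalgebra $C$ and an algebra $A$ if the following hold:

- $C\otimes A$ carries a weak crossed product with preunit $\nu$ and a weak crossed coproduct with precounit $\upsilon$, and these have the same associated idempotent.
- The image of this idempotent is isomorphic to $D$ as an algebra and a coalgebra.
- $(\varepsilon_C\otimes A)\circ\nu=\eta_A$ and $\upsilon\circ(C\otimes\eta_A)=\varepsilon_C$.

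These data induce an algebra morphism $A\to D$. We say that the biproduct is *over $B$* if $A=B$ and this morphism is $f$.

We use the definition only through the following characterization, which is the equivalence of (i) and (iii) in [11, Theorem 2.3].

**Theorem 1.2.** *$D$ is a weak crossed biproduct over $B$, with coalgebra $C$, if and only if there are a coalgebra morphism $p:D\to C$ and morphisms $i:C\to D$, $g:D\to B$ such that $p\circ i=id_C$, $g\circ f=id_B$, and*

$$P=\phi_D\circ(i\otimes B),\qquad I=(p\otimes g)\circ\delta_D$$

*satisfy the following: $P\circ I=id_D$, and $\nabla=I\circ P$ is right $B$-linear and left $C$-colinear.*

Give $D$ the coaction $(p\otimes D)\circ\delta_D$. Then $P$ is always linear and $I$ is always colinear. If $P\circ I=id_D$, the condition on $\nabla$ is therefore equivalent to the linearity of $I$ together with the colinearity of $P$.

**Lemma 1.3.** *Let $g:D\to B$ be right $B$-linear and put $t_g=id_D\wedge(f\circ\lambda_B\circ g)$. Let $p:D\to C$ be any morphism with $p\circ\phi_D=p\circ\beta_D$. Then:*

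(i) $t_g\circ\phi_D=t_g\circ\beta_D$.

(ii) $(p\otimes D)\circ\delta_D\circ\phi_D=(p\otimes\phi_D)\circ(\delta_D\otimes B)$.

(iii) $(p\otimes D)\circ\delta_D\circ t_g=(p\otimes t_g)\circ\delta_D$.

(iv) *If $\varepsilon_B\circ g=\varepsilon_D$, then $f\circ\Pi^R_B\circ g=\Pi^R_D$ and $p\circ t_g=p$.*

**Proof.** The computations for (i) and (ii) occur in [11, Section 3] for weak projections. We repeat them to show that comultiplicativity plays no role. First,

$$\begin{aligned}t_g\circ\phi_D&=\phi_D\circ(\phi_D\otimes(\lambda_B\circ\mu_B\circ(g\otimes B)))\circ(D\otimes c_{D,B}\otimes B)\circ(\delta_D\otimes\delta_B)\\&=\phi_D\circ(D\otimes(\mu_B\circ c_{B,B}\circ((\lambda_B\circ g)\otimes\Pi^L_B)))\circ(\delta_D\otimes B).\end{aligned}$$

The first equality uses (2) and the linearity of $g$. The second uses the antimultiplicativity of $\lambda_B$, the naturality of $c$ and $id_B\wedge\lambda_B=\Pi^L_B$. By (3), the last expression does not change when composed with $D\otimes\overline\Pi^L_B$. This proves (i).

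Next, (2), the hypothesis on $p$ and coassociativity give

$$\begin{aligned}(p\otimes D)\circ\delta_D\circ\phi_D&=((p\circ\beta_D)\otimes\phi_D)\circ(D\otimes c_{D,B}\otimes B)\circ(\delta_D\otimes\delta_B)\\&=(p\otimes((\varepsilon_D\otimes D)\circ\delta_D\circ\phi_D))\circ(\delta_D\otimes B),\end{aligned}$$

which is (ii). Composing (ii) with $(D\otimes(\lambda_B\circ g))\circ\delta_D$ gives (iii).

Under the hypothesis of (iv) we have $\varepsilon_B\circ\mu_B\circ(g\otimes B)=\varepsilon_D\circ\phi_D$. Since $\delta_D\circ\eta_D=(f\otimes f)\circ\delta_B\circ\eta_B$, the definition of $\Pi^R$ yields $f\circ\Pi^R_B\circ g=\Pi^R_D$. Then, by (1) and (3),

$$p\circ t_g=p\circ\phi_D\circ(D\otimes(\overline\Pi^L_B\circ\lambda_B\circ g))\circ\delta_D=p\circ(id_D\wedge\Pi^R_D)=p.\qquad\Box$$

**1.4.** Suppose that $\phi_D$ and $\beta_D$ have a coequalizer $p:D\to D^B$, and write $C=D^B$. By (1) and Lemma 1.3(ii), the morphisms $\varepsilon_D$ and $(p\otimes p)\circ\delta_D$ factor through $p$. Hence $C$ is a coalgebra and $p$ is a coalgebra morphism.

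Lemma 1.3(ii) also says that $D$ belongs to the category ${}^C\mathcal M_B$ of left $C$-comodules and right $B$-modules with linear coaction. For a right $B$-linear $g$, parts (i) and (iii) give $t_g=i_g\circ p$ with $i_g:C\to D$ colinear. Consequently

$$I_g=(p\otimes g)\circ\delta_D:D\to C\otimes B,\qquad P_g=\phi_D\circ(i_g\otimes B):C\otimes B\to D$$

are morphisms in ${}^C\mathcal M_B$. For two right $B$-linear morphisms $g',g$ we have

$$P_{g'}\circ I_g=\alpha_{g',g},\qquad\text{where }\ \alpha_{g',g}=id_D\wedge(f\circ\lambda_B\circ g')\wedge(f\circ g).\tag{4}$$

**Definition 1.5.** A pair of retractions $(g',g)$ is *regular* if $g'$ is counital and $\alpha_{g',g}$ is an isomorphism.

**Theorem 1.6.** *If there is a regular pair $(g',g)$, then $D^B$ exists and $D$ is a weak crossed biproduct over $B$ with coalgebra $D^B$.*

**Proof.** By Lemma 1.3(i) and (iv), $t_{g'}$ is idempotent. Split it as $t_{g'}=i\circ p$, with $p\circ i=id_C$. Then $p$ coequalizes $\phi_D$ and $\beta_D$. If $r$ does too, then $r=r\circ t_{g'}=(r\circ i)\circ p$ by (iv). Thus $p$ is the coequalizer, and 1.4 applies with $i_{g'}=i$.

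By (4), $\alpha=\alpha_{g',g}$ is an automorphism in ${}^C\mathcal M_B$. Moreover $\alpha\circ f=f\circ(id_B\wedge\lambda_B\wedge id_B)=f$. Hence $\bar g=g\circ\alpha^{-1}$ is a retraction. The colinearity of $\alpha^{-1}$ gives $I_{\bar g}=I_g\circ\alpha^{-1}$, so $P_{g'}\circ I_{\bar g}=id_D$. Theorem 1.2 now applies to $p$, $i$ and $\bar g$. $\Box$

**Remark 1.7.** If $g$ is a weak projection, then $(\lambda_B\circ g)\wedge g=\Pi^R_B\circ g$, so $\alpha_{g,g}=id_D$ and $(g,g)$ is regular. The construction above is then that of [11, Theorem 3.9].

In general, put $P=P_{g'}$ and $I=I_{\bar g}$. The product on $D^B\otimes B$ is $I\circ\mu_D\circ(P\otimes P)$ and the coproduct is $(I\otimes I)\circ\delta_D\circ P$. As in [11], their structure morphisms are

$$\psi=I\circ\mu_D\circ(f\otimes i),\quad\sigma=I\circ\mu_D\circ(i\otimes i),\quad\chi=(\bar g\otimes p)\circ\delta_D\circ P,\quad\tau=(\bar g\otimes\bar g)\circ\delta_D\circ P.$$

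The cosmash condition $\tau=(\varepsilon_{D^B}\otimes\delta_B)\circ\nabla$ holds exactly when $\bar g$ is comultiplicative.

## 2. Retractions and projectivity over a field

From now on $\mathcal C$ is the category of vector spaces over a field $k$, and $f$ is an inclusion $B\subseteq D$. This section provides retractions under hypotheses that do not mention them.

We write $S$ for antipodes and $\delta(d)=d_1\otimes d_2$. The algebras $D_L=\Pi^L(D)$ and $D_R=\Pi^R(D)$ are separable and commute with each other. They coincide with $B_L$ and $B_R$, and $\delta(1)\in D_R\otimes D_L$. We call $D_R$ the *base* of $D$. The coequalizer of 1.4 is $D^B=D/DB^+$, where $B^+=B\cap\ker\Pi^L$.

We use the following identities from [5, Section 2], for $x,x'$ in a weak Hopf algebra $H$, $y\in H_R$ and $e\in H_L$:

$$x_1\otimes\Pi^L(x_2)=1_1x\otimes1_2,\quad\Pi^L(x_1)\otimes x_2=S(1_1)\otimes1_2x,\quad x_1\otimes\Pi^R(x_2)=x1_1\otimes S(1_2),\tag{5}$$

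$$\delta(y)=1_1\otimes y1_2,\qquad\delta(e)=1_1e\otimes1_2,\qquad y1_1\otimes S(1_2)=1_1\otimes S(1_2)y,\tag{6}$$

$$\Pi^R(xx')=\Pi^R(\Pi^R(x)x'),\qquad\varepsilon(xx')=\varepsilon(x\Pi^L(x')).\tag{7}$$

The identities (7) hold in any weak bialgebra. Let $\mathbf 1$ denote $D_R$ with the right action $y\cdot b=\Pi^R(yb)$. By (7), $\Pi^R:D\to\mathbf 1$ is $B$-linear, and its restriction to $B$ is onto.

The next lemma is the weak form of arguments of Doi [8].

**Lemma 2.1.** (i) *If $D/B$ is a projective right $B$-module, there is a counital retraction.*

(ii) *Let $M$ be a right $B$-module. Let $\rho:M\to M\otimes B$, $m\mapsto m^0\otimes m^1$, be a linear map with $\rho(mb)=\rho(m)\delta(b)$ and $m^0\varepsilon(m^1)=m$. Then*

$$s(m)=m^0S(m^1_1)\otimes m^1_2$$

*is a $B$-linear section of the action $M\otimes B\to M$, where $B$ acts on the second factor of $M\otimes B$. In particular, $M$ is projective.*

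**Proof.** (i) Write $D=B\oplus Q$ with $Q$ projective. Lift $\Pi^R:Q\to\mathbf 1$ along $\Pi^R:B\to\mathbf 1$, and extend the lift by $id_B$. The resulting retraction $g$ satisfies $\Pi^R\circ g=\Pi^R$. It is counital because $\varepsilon\circ\Pi^R=\varepsilon$.

(ii) By (5),

$$s(mb)=m^0\Pi^L(b_1)S(m^1_1)\otimes m^1_2b_2=m^0S(m^1_11_1)\otimes m^1_21_2b=s(m)b.$$

Moreover $m^0\Pi^R(m^1)=m^01_1\varepsilon(m^11_2)=m$. $\Box$

The filtration in the following proof is the one used for Hopf algebras in [7].

**Theorem 2.2.** *Let $D$ be a weak bialgebra of any dimension whose coradical is contained in $B$. Then $D$ is a weak crossed biproduct over $B$ with coalgebra $D^B$.*

**Proof.** Put $D^{(0)}=B$ and $D^{(n+1)}=\delta^{-1}(D^{(n)}\otimes D+D\otimes B)$. These form an increasing chain of subcoalgebras whose union is $D$ [16, Section 5.2]. By induction they are right $B$-submodules.

The coproduct induces a map $D^{(n+1)}/D^{(n)}\to(D^{(n+1)}/D^{(n)})\otimes B$ that satisfies the hypotheses of Lemma 2.1(ii). All these quotients are therefore projective, and so is $D/B$. By Lemma 2.1(i) there is a counital retraction $g$.

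The map $x=(S\circ g)\wedge g-\Pi^R$ takes values in $B$ and vanishes on $B$. Since $\alpha_{g,g}(d)-d=d_1x(d_2)$, the operator $\alpha_{g,g}-id_D$ kills $B$ and maps $D^{(n+1)}$ into $D^{(n)}$. It is thus locally nilpotent, and $\alpha_{g,g}$ is bijective. Apply Theorem 1.6 to $(g,g)$. $\Box$

**2.3.** *For the rest of the paper $k$ is algebraically closed, $D$ is a finite-dimensional weak Hopf algebra, and $B$ is a weak Hopf subalgebra containing $1$.* All modules are finite-dimensional.

The antipode is bijective and $B$ is self-injective [5, Theorems 2.10 and 3.11]. Hence $B$ is a direct summand of $D$, both as a left and as a right $B$-module. Right $B$-modules form a rigid monoidal category with unit $\mathbf 1$ and product $X\boxtimes Y=(X\otimes Y)\delta(1)$. This product is exact, and it is projective if one of the factors is [9, Propositions 4.2.1 and 4.2.12].

For $H=B$ or $H=D$ and a right $H$-module $X$, the Galois map

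$$\Phi:X\otimes_{D_R}H\longrightarrow H\boxtimes X,\qquad x\otimes h\longmapsto h_1\otimes xh_2\tag{8}$$

is well defined by (6) and is right $H$-linear. Its inverse is $h\otimes x\mapsto xS^{-1}(h_2)\otimes h_1$. Indeed, by (5) the two composites send $x\otimes h$ to $xS^{-1}(1_2)\otimes1_1h=x\otimes h$, and $h\otimes x$ to $h1_1\otimes x1_2$. By (6), we also have $\Phi(xS^{-1}(y)\otimes h)=yh_1\otimes xh_2$ for $y\in D_R$.

Let $z_i$ be the central primitive idempotents of $D_R$. For $y\in D_R$ one has $S(y)=\varepsilon(1_1y)1_2$ and $S^{-1}(y)=\varepsilon(y1_1)1_2$, so $S(z_i)=S^{-1}(z_i)$. Put

$$e_i=S(z_i),\qquad r_i=\dim z_iD_R,\qquad A_{ij}=\dim De_iz_j.$$

Since $S(e_iz_j)=e_jz_i$, we have $A_{ij}\neq0$ if and only if $A_{ji}\ne0$. The equivalence classes generated by this relation will be called *blocks*.

The map $\Phi$ restricts to an isomorphism $De_i\otimes_{D_R}D\cong z_iD\boxtimes D$. As $z_jD_R$ is a matrix algebra, in the split Grothendieck group of right $B$-modules with rational coefficients we get

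$$[z_iD\boxtimes D]=\sum_j\frac{A_{ij}}{r_j}\,[z_jD].\tag{9}$$

On the other hand, $1_1\otimes S(1_2)$ is a separability idempotent of $D_R$. Thus $N\boxtimes D\cong N\otimes_{D_R}D$ as vector spaces for every right $B$-module $N$, where $y$ acts on $D$ through right multiplication by $S^{-1}(y)$. By (6), $z_j$ acts on the second factor of $N\boxtimes D$. Therefore

$$\dim\,(N\boxtimes D)z_j=\sum_i\frac{A_{ij}}{r_i}\,\dim Nz_i.\tag{10}$$

When $\mathbf 1$ is simple, the next statement is a case of a theorem of Etingof and Ostrik [10, Theorem 2.5]. We adapt their argument, because we need it without that assumption.

**Proposition 2.4.** *$D$ is a projective right $B$-module, and there is a counital retraction.*

**Proof.** Fix a block $J$. By the Perron–Frobenius theorem there are $\kappa\ge0$ and numbers $v_j>0$, $j\in J$, with $\sum_{j\in J}A_{ij}v_j/r_i=\kappa v_i$ for $i\in J$. Put $\omega(N)=\sum_{j\in J}v_j\dim Nz_j$. By (10), $\omega(N\boxtimes D)=\kappa\,\omega(N)$.

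Write $N$ as the direct sum of a projective module and a module $N'$ with no nonzero projective summand, and put $\omega'(N)=\omega(N')$. By the Krull–Schmidt theorem, $\omega'$ is well defined and additive on direct sums. The module $N'\boxtimes B$ is a projective summand of $N'\boxtimes D$, and it maps onto $N'\boxtimes\mathbf 1\cong N'$. Hence

$$\omega'(N\boxtimes D)=\omega'(N'\boxtimes D)\le(\kappa-1)\,\omega'(N).$$

With $a_{ij}=A_{ij}/r_j$, $q_i=\omega(z_iD)$ and $q'_i=\omega'(z_iD)$, formula (9) gives

$$\sum_ja_{ij}q_j=\kappa q_i,\qquad\sum_ja_{ij}q'_j\le(\kappa-1)q'_i\qquad\text{for all }i.$$

Suppose that some $q'_i$ is positive. Among such indices choose $i$ with $\theta=q'_i/q_i$ minimal. If $a_{ij}>0$, then $(\kappa-1)q'_j\ge a_{ji}q'_i>0$. Thus $q'_j>0$, and so $q'_j\ge\theta q_j$. It follows that $(\kappa-1)q'_i\ge\theta\kappa q_i=\kappa q'_i$, which is absurd.

So all the $q'_i$ vanish, for every block $J$, and $D=\bigoplus z_iD$ is projective. Its summand $D/B$ is projective too, and Lemma 2.1(i) applies. $\Box$

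## 3. Weak crossed biproducts in finite dimension

We now decide exactly when $D$ is a weak crossed biproduct over $B$. Put $C=D^B$ and fix a counital retraction $\gamma$. In the convolution algebra $\operatorname{Hom}(D,B)$ consider the subspaces

$$\mathcal G=\{g: g(db)=g(d)b\},\qquad\mathcal H=\{h:h(db)=S(b)h(d)\},\qquad\mathcal F=\{w:w(DB^+)=0\}.$$

Then $\mathcal H=S\circ\mathcal G$, and $\mathcal F\cong\operatorname{Hom}(C,B)$ is a subalgebra containing copies of $B$ and $C^*$. We claim that

$$\mathcal F\wedge\mathcal G\subseteq\mathcal G,\qquad\mathcal H\wedge\mathcal F\subseteq\mathcal H,\qquad\mathcal G\wedge\mathcal H\subseteq\mathcal F.\tag{11}$$

The first inclusion follows from Lemma 1.3(ii). The other two follow from

$$(h\wedge w)(db)=S(b_1)h(d_1)w(d_2\Pi^L(b_2))=S(b)h(d_11_1)w(d_21_2)=S(b)(h\wedge w)(d),$$

where we used (5), and from $(g\wedge h)(db)=g(d_1)\Pi^L(b)h(d_2)$.

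For a simple left $C$-comodule $W$, let $M_W=\operatorname{Hom}^C(W,D)$. It is a right $B$-module through the action on $D$.

**Proposition 3.1.** *For $n\ge1$ the following are equivalent.*

(a) *The left $\mathcal F$-module $\mathcal G$ can be generated by $n$ elements.*

(b) *There are $h_1,\dots,h_n\in\mathcal H$ and $g_1,\dots,g_n\in\mathcal G$ with $\sum_lh_l\wedge g_l=\Pi^R$.*

(c) *$D$ is a direct summand of $(C\otimes B)^n$ in ${}^C\mathcal M_B$.*

(d) *For each simple $W$, the $B$-module $M_W$ can be generated by $n\dim W$ elements.*

*These conditions hold for $n=\dim D$. In* (b), *one may take for $g_1,\dots,g_n$ any generating family of $\mathcal G$.*

**Proof.** We first establish (b) for $n=\dim D$. Apply Lemma 2.1(ii) to $M=D$ with $\rho(d)=d_1\otimes\gamma(d_2)$. In terms of a basis $\{x_j\}$ of $D$, write

$$d_1S(\gamma(d_2)_1)\otimes\gamma(d_2)_2=\sum_jx_j\otimes\tilde g_j(d).$$

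The lemma says that each $\tilde g_j$ lies in $\mathcal G$. Choose a left $B$-linear map $\ell:D\to B$ that is the identity on $B$. Then $\tilde h_j(d)=\ell(S(d)x_j)$ defines an element of $\mathcal H$, and

$$\begin{aligned}\sum_j(\tilde h_j\wedge\tilde g_j)(d)&=\ell\big(\Pi^R(d_1)S(\gamma(d_2)_1)\big)\,\gamma(d_2)_2\\&=\Pi^R(d_1)\Pi^R(\gamma(d_2))\\&=\Pi^R(d).\end{aligned}$$

The first equality uses $S\wedge id=\Pi^R$. The second holds because the argument of $\ell$ lies in $B$. The third uses Lemma 1.3(iv) and $\Pi^R\wedge\Pi^R=\Pi^R$.

(a) ⇒ (b). Let $g_1,\dots,g_n$ generate $\mathcal G$, and write $\tilde g_j=\sum_lw_{jl}\wedge g_l$ with $w_{jl}\in\mathcal F$. Take $h_l=\sum_j\tilde h_j\wedge w_{jl}$, which lies in $\mathcal H$ by (11).

(b) ⇒ (c). Write $h_l=S\circ g'_l$. By (4), $\sum_lP_{g'_l}\circ I_{g_l}=id_D\wedge\Pi^R=id_D$.

(c) ⇒ (a). Let $I_l:D\to C\otimes B$ and $P_l:C\otimes B\to D$ be morphisms in ${}^C\mathcal M_B$ with $\sum_lP_l\circ I_l=id_D$. Then $g_l=(\varepsilon_C\otimes B)\circ I_l$ lies in $\mathcal G$, and $I_l=I_{g_l}$ by colinearity. With $\theta_l(d)=P_l(p(d)\otimes1)$ we get $d=\sum_l\theta_l(d_1)g_l(d_2)$. Thus every $g\in\mathcal G$ equals $\sum_l(g\circ\theta_l)\wedge g_l$, and $g\circ\theta_l\in\mathcal F$.

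(c) ⇔ (d). Write $C=\bigoplus_WE_W^{\dim W}$, where $E_W$ is the injective hull of $W$. Write $B=\bigoplus_aU_a^{b_a}$, where the $U_a$ are the distinct indecomposable projective modules. Since $k$ is algebraically closed, the objects $E_W\otimes U_a$ of ${}^C\mathcal M_B$ are indecomposable, and they are pairwise non-isomorphic. We know that (c) holds for $n=\dim D$. The Krull–Schmidt theorem therefore gives

$$D\cong\bigoplus_{W,a}(E_W\otimes U_a)^{m_{W,a}},\qquad M_W\cong\bigoplus_aU_a^{m_{W,a}}.\tag{12}$$

Each of (c) and (d) says that $m_{W,a}\le n\,b_a\dim W$ for all $W$ and $a$. $\Box$

Let $\mathrm n(D,B)$ be the least $n$ for which these conditions hold. We record one consequence of (12). Comparing the multiplicities of $E_W$ on the two sides of $D/DB^+=C$, we obtain

$$\sum_am_{W,a}\dim(U_a/U_aB^+)=\dim W.\tag{13}$$

**Theorem 3.2.** *The following are equivalent.*

(i) *$D$ is a weak crossed biproduct over $B$, with some coalgebra.*

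(ii) *$D$ is a weak crossed biproduct over $B$ with coalgebra $D^B$.*

(iii) *There is a regular pair of retractions.*

(iv) *For every simple left $D^B$-comodule $W$, the $B$-module $M_W$ can be generated by $\dim W$ elements. That is, $\mathrm n(D,B)=1$.*

**Proof.** Theorem 1.6 gives (iii) ⇒ (ii), and (ii) ⇒ (i) is trivial.

(i) ⇒ (iv). Let $C',p',i',g$ and $P',I'$ be data as in Theorem 1.2. Since $I'$ is linear, $g\in\mathcal G$. Since $P'$ is linear, colinear and onto, the coaction $d\mapsto p'(d_1)\otimes d_2$ is $B$-linear. Applying $C'\otimes\varepsilon$ gives $p'(db)=p'(d_1)\varepsilon(d_2b)$, so $p'(DB^+)=0$ by (7).

Now $d=i'(p'(d_1))\,g(d_2)$ for all $d$. Hence every $g''\in\mathcal G$ equals $(g''\circ i'\circ p')\wedge g$, and $g''\circ i'\circ p'\in\mathcal F$. So $g$ generates $\mathcal G$.

(iv) ⇒ (iii). The difficulty is to normalize two maps at the same time. We do this in three steps.

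*Step 1.* The generators of the $\mathcal F$-module $\mathcal G$ form a nonempty Zariski open subset of $\mathcal G$. So do the elements $g$ with $g(1)$ invertible, because $\gamma$ is one of them. Take $g$ in the intersection and replace it by $g(1)^{-1}g$. Then $g$ is both a generator and a retraction. By Proposition 3.1 there is $h\in\mathcal H$ with $h\wedge g=\Pi^R$.

*Step 2.* Put

$$h'=h+S\circ g-(S\circ g)\wedge g\wedge h.$$

By (11), $h'\in\mathcal H$. The linearity of $g$ gives $g\wedge\Pi^R=g$, and hence $h'\wedge g=\Pi^R$. For $b\in B$ we have $h(b)=S(b)h(1)$. Since $S\wedge id\wedge S=S$, the first and third terms of $h'$ cancel on $B$, so $h'|_B=S$. Therefore $g_0=S^{-1}\circ h'$ is a retraction with $\alpha_{g_0,g}=id_D$.

*Step 3.* The retractions form an affine space. In it, the conditions "$\alpha_{g',g}$ is bijective" and "$\varepsilon\circ g'$ is invertible in $D^*$" are open conditions on $g'$. The first is satisfied by $g_0$ and the second by $\gamma$. Choose $g'$ satisfying both, and put $u=\varepsilon\circ g'$.

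By (7), $u$ belongs to the subalgebra $C^*$ of $D^*$, and then so does $u^{-1}$. Both restrict to $\varepsilon$ on $B$. By (11), $u\wedge g$ and

$$g'\wedge u^{-1}=S^{-1}\circ((S\circ g')\wedge u^{-1})$$

are retractions. The latter is counital, and $\alpha_{g'\wedge u^{-1},\,u\wedge g}=\alpha_{g',g}$. Thus $(g'\wedge u^{-1},u\wedge g)$ is a regular pair. $\Box$

Let $\mathrm M_n$ be the matrix algebra, regarded as the weak Hopf algebra of the pair groupoid on $n$ objects, so that $\delta(E_{st})=E_{st}\otimes E_{st}$. Tensoring with $\mathrm M_n$ does not change the monoidal category of modules, up to equivalence.

**Corollary 3.3.** *$D\otimes\mathrm M_n$ is a weak crossed biproduct over $B\otimes\mathrm M_n$ if and only if $n\ge\mathrm n(D,B)$. In particular, this holds for every $B$ when $n=\dim D$.*

**Proof.** The quotient coalgebra of the new inclusion is $C\otimes k^n$, where $k^n$ has a basis of grouplike elements $\epsilon_s$ and $E_{st}$ maps to $\epsilon_s$. Its simple comodules are the $W\otimes k\epsilon_s$, and the associated modules are $M_W\otimes E_{ss}\mathrm M_n$.

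The indecomposable projective module $U_a\otimes E_{ss}\mathrm M_n$ occurs $m_{W,a}$ times in this module, and $nb_a$ times in $B\otimes\mathrm M_n$. So condition (iv) of Theorem 3.2 becomes $m_{W,a}\le n\,b_a\dim W$. $\Box$

## 4. Weak Hopf algebras that are free over their base

In this section we verify the criterion for all subalgebras at once, under a hypothesis on $D$ alone. We then prove a converse. The comparison of two module structures on a tensor product with $D$ is the device of [17, 22]. Here it produces an eigenvector equation.

**Theorem 4.1.** *Suppose that $D$, or merely some direct power $D^m$ with $m\geq1$, is a free right $D_R$-module. Then $D$ is a weak crossed biproduct over every weak Hopf subalgebra $B$, with coalgebra $D^B$.*

**Proof.** Let $D^m\cong D_R^{\,l}$ and put $\kappa=l/m$. Taking $H=B$ and $X=D$ in (8), we get $(B\boxtimes D)^m\cong B^l$.

Now take $H=X=D$. By (6), left multiplication by $D_R$ on $D$ is $C$-colinear. Thus $\Phi$ is an isomorphism in ${}^C\mathcal M_B$, where $C$ coacts on the second factor of $D\otimes_{D_R}D$ and on the first factor of $D\boxtimes D$. It follows that $(D\boxtimes D)^m\cong D^l$ in ${}^C\mathcal M_B$. Fix a simple comodule $W$ and apply $\operatorname{Hom}^C(W,-)$. We obtain $(M_W\boxtimes D)^m\cong M_W^l$.

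Write $m_a=m_{W,a}$ and $U_a\boxtimes D\cong\bigoplus_{a'}U_{a'}^{T_{aa'}}$. The two isomorphisms say that

$$\sum_ab_aT_{aa'}=\kappa b_{a'},\qquad\sum_am_aT_{aa'}=\kappa m_{a'}\qquad\text{for all }a'.$$

Choose $a'$ so that $q=m_{a'}/b_{a'}$ is maximal. Then $\sum_a(qb_a-m_a)T_{aa'}=0$, and all the terms are nonnegative. Hence $m_a=qb_a$ whenever $T_{aa'}>0$.

Let $U\to\mathbf 1$ be a projective cover. Then $U\boxtimes D$ maps onto $\mathbf 1\boxtimes D\cong D$, hence onto $B$ and onto $U_{a'}$. Consequently some summand $U_a$ of $U$ has $T_{aa'}>0$.

For this $a$ there is a nonzero $B$-linear map $\varphi:U_a\to\mathbf 1$. The functional $\varepsilon\circ\varphi$ is nonzero, because $\varphi(x)=1_1\,\varepsilon(\varphi(x1_2))$. By (7), it vanishes on $U_aB^+$. Thus $U_a\ne U_aB^+$, and (13) gives $m_a\le\dim W$. Therefore

$$q\le qb_a=m_a\le\dim W.$$

By the choice of $q$, the module $M_W$ is a direct summand of $B^{\dim W}$. Theorem 3.2 finishes the proof. $\Box$

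**Example 4.2.** The hypothesis holds whenever $D_R$ is simple. In the case $D_R=k$, the theorem is the normal basis theorem of [22], in the language of biproducts. The hypothesis also holds for the algebra $kG$ of a finite connected groupoid and for its dual $k^G$, because the number of arrows at an object is constant.

A weak projection need not exist in these cases. Suppose that $\operatorname{char}k\neq2$. Let $G$ be the product of a pair groupoid and the quaternion group $Q_8$. Let $\pi:G\to\bar G$ be the quotient by the centre $Z$ of $Q_8$, and take $B=k^{\bar G}\subseteq D=k^G$.

The transpose of a weak projection would be an algebra morphism $k\bar G\to kG$ sending each arrow $\sigma$ into the span of $\pi^{-1}(\sigma)$. At one object it would give commuting units in $(kZ)\mathbf i$ and $(kZ)\mathbf j$, where $\mathbf i,\mathbf j$ are the usual generators of $Q_8$. In the two-dimensional irreducible representation these units are nonzero multiples of two anticommuting invertible matrices, which is impossible. So [11, Theorem 3.9] does not apply to this inclusion, while Theorem 4.1 does.

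Recall that $D_{\min}=D_LD_R$ is the smallest weak Hopf subalgebra of $D$ [18, Section 3]. We call $D$ *indecomposable* if the only central idempotents of $D$ in $D_L\cap D_R$ are $0$ and $1$. This means that $D$ is not a direct sum of two nonzero weak Hopf algebras.

**Theorem 4.3.** *Let $D$ be indecomposable, with commutative base. The following are equivalent.*

(i) *$D$ is a weak crossed biproduct over every weak Hopf subalgebra.*

(ii) *$D$ is a weak crossed biproduct over $D_{\min}$.*

(iii) *$D$ is a free right $D_R$-module.*

**Proof.** By Theorem 4.1, only (ii) ⇒ (iii) needs proof. Put $B=D_{\min}$, which is commutative, and use the notation of 2.3. Here all the $r_i$ equal $1$. The separability idempotent of $D_R$ is unique, so $\delta(1)=\sum_jz_j\otimes e_j$.

Define $\xi_j\in D^*$ by $\xi_j(d)=\varepsilon(de_j)$. Then $\Pi^R(d)=\sum_j\xi_j(d)z_j$. By (6) and the formula for $\delta(1)$,

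$$\xi_j(d_1)d_2=de_j,\qquad d_1\xi_j(d_2)=dz_j.$$

In the convolution algebra $D^*$ this gives $\dim\xi_jD^*=\dim De_j$ and $\dim D^*\xi_j=\dim Dz_j$.

Let $n=\mathrm n(D,B)$ and take $h_l,g_l$ as in Proposition 3.1(b). Suppose that $e_iz_j\ne0$, and let $\zeta$ be a character of $B$ with $\zeta(e_i)=\zeta(z_j)=1$. Then $\zeta\circ\Pi^R=\xi_j$. Also $\xi_i\wedge(\zeta\circ g_l)=\zeta\circ g_l$, by the linearity of $g_l$. Hence

$$\xi_j=\sum_{l=1}^n(\zeta\circ h_l)\wedge\xi_i\wedge(\zeta\circ g_l),$$

and consequently

$$\dim De_j\le n\dim De_i,\qquad\dim Dz_j\le n\dim Dz_i\qquad\text{whenever }e_iz_j\neq0.\tag{14}$$

Now assume (ii), so that $n=1$ by Theorem 3.2. The relation $e_iz_j\ne0$ is symmetric, so (14) shows that $\dim De_i$ and $\dim Dz_i$ are constant on each block $J$. The element

$$z_J=\sum_{j\in J}z_j=\sum_{i,j\in J}e_iz_j=\sum_{i\in J}e_i$$

lies in $D_L\cap D_R$. Computing $\dim Dz_J$ in two ways shows that the two constants have a common value $\kappa_J$.

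By (9), $[z_JD\boxtimes D]=\kappa_J[z_JD]$. By (10), $\dim(N\boxtimes D)z_{J'}=\kappa_{J'}\dim Nz_{J'}$ for every block $J'$. Taking $N=z_JD$, we find that $z_JDz_{J'}=0$ unless $\kappa_J=\kappa_{J'}$. The sum of the $z_J$ with a given value of $\kappa_J$ is therefore central in $D$. By indecomposability there is only one such value. So all the $Dz_i$ have the same dimension, and $D$ is free over $D_R$. $\Box$

**Example 4.4.** Böhm and Szlachányi [6, Section 5] constructed a weak Hopf algebra $D\cong M_2(\mathbb C)\oplus M_3(\mathbb C)$ with base $\mathbb C^2$ and Lee–Yang fusion rules. It is indecomposable: otherwise its two summands would be Hopf algebras, whereas $D$ has no characters. Since $\dim D=13$ is odd, $D$ is not free over its base. By Theorem 4.3, it is not a weak crossed biproduct over $D_{\min}$, whatever coalgebra is allowed. The freeness hypothesis therefore cannot be removed from Theorem 4.1.

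The size of the matrices in Corollary 3.3 cannot be bounded by an absolute constant either. In this example $e_1z_2\neq0$. Otherwise the blocks would be singletons, and the last paragraph of the preceding proof would show that $D$ is free. Number the idempotents so that $\dim Dz_1\le6$ and $\dim Dz_2\ge7$. Applying (14) to the idempotents $z_1^{\otimes m}$ and $z_2^{\otimes m}$ of $D^{\otimes m}$ gives

$$\mathrm n\big(D^{\otimes m},D_{\min}^{\otimes m}\big)\ge(7/6)^m.$$
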